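# Optimal purity and coherence of a driven solid-state qubit in an Ohmic bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how much purity and coherence a driving field can preserve in a qubit coupled to an Ohmic bath. The treatment includes all orders in the tunneling and in the coupling $\alpha$, for $0<\alpha<1/2$ and a large bath cutoff. We first derive an evolution equation, exact in the scaling limit, whose dissipative part does not depend on the drive. It shows that the singular values of the Bloch map are log-majorized by those of pure dephasing, for every control field, time and temperature. This gives the optimum over all drives of the input-dependent part of the purity and of the storage fidelity. We then prove that, at positive temperature, no bias drive raises the long-time average of $\langle\sigma_x\rangle$ above its value for the undriven, unbiased qubit. Both bounds are sharp.

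## 1 Introduction

Superconducting qubits are steered by time-dependent fields and damped by the circuits around them. Their standard description is the driven spin-boson model [1, 2], which experiments now realize well beyond weak coupling [3]. A basic question is how far the drive can slow the loss of purity.

Li and Liang [4] studied this question with a second-order, short-time master equation. They reported faster purity decay for larger amplitudes and lower frequencies of a harmonic bias. Bloch–Redfield theory predicts that a fast bias can reduce decoherence by slowing the tunneling [5]. Drives have since been optimized at dynamical sweet spots [6], where golden-rule rates give a waveform-independent bound on $T_1$ [7]. Beyond perturbation theory, there are lower bounds on the error of pulse sequences in the solvable pure-dephasing model [8] and upper bounds on the error of fast decoupling [9]. For Lindblad noise, majorization constraints hold under arbitrary control [10]. The Ohmic model itself has an exact formal series [11] and a stochastic representation [12–14], which have been evaluated for given drives. To our knowledge, the optimum over drives has not been found for a tunneling qubit at finite coupling.

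Here we find it for $0<\alpha<1/2$, the range in which the undriven qubit can oscillate coherently. We first control the exact series uniformly in the drive and resum it into an evolution equation. We then bound the purity (Theorem 1) and the sustained coherence (Theorem 2). Finally we return to the harmonic drive of Ref. [4] and show that a large amplitude attains the purity bound.

## 2 Model and Evolution Equation

With $\hbar=k_B=1$, the Hamiltonian at time $s$ is

$$H=\tfrac12\varepsilon(s)\sigma_z-\tfrac12\boldsymbol\Delta(s)\cdot\boldsymbol\sigma+\tfrac12 g(s)\sigma_zB+H_B,\tag{1}$$

where $\boldsymbol\Delta$ lies in the $xy$ plane. The bath has temperature $T\ge0$ and spectral density $2\pi\alpha\omega e^{-\omega/\Lambda}$. Thus $\langle B(s)B(0)\rangle=\ddot Q(s)+i\ddot R(s)$, with

$$Q(s)=2\alpha\int_0^\infty\frac{d\omega}{\omega}e^{-\omega/\Lambda}\coth\frac{\omega}{2T}\,(1-\cos\omega s),\qquad R(s)=2\alpha\arctan\Lambda s.\tag{2}$$

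A *control* is any pair of bounded measurable functions $\varepsilon$ and $\boldsymbol\Delta=\Lambda^\alpha\boldsymbol\delta$, with $|\boldsymbol\delta|\le\delta_0$ and $\boldsymbol\delta=0$ outside $[0,t]$. The scaling limit is $\Lambda\to\infty$ at fixed renormalized tunneling frequency $\Delta_r=\delta_0^{1/(1-\alpha)}$.

We consider two ways of switching the coupling.

* *Sudden:* $g$ is the indicator function of $[0,t]$, as in Ref. [4].
* *Smooth:* $g$ is Lipschitz. It rises monotonically from 0 to 1 on $[-\tau,0]$, equals 1 on $[0,t]$, and falls monotonically to 0 on $[t,t+\tau]$. Coherences then stay finite as $\Lambda\to\infty$.

The qubit starts uncorrelated with the thermal bath and is read out when $g$ has returned to zero. Its Bloch vector undergoes an affine map $\mathbf r\mapsto M\mathbf r+\mathbf p$.

Fix $0<\alpha<1/2$ and $0<\theta<1-2\alpha$, and take $\Lambda$ large. Constants $C$ and $O(\cdot)$ terms may depend on $\alpha,\theta,T,t,\delta_0,g$, but not on $\Lambda$ or the control. A rotating frame removes $\varepsilon$, turns $\boldsymbol\delta(s)$ about the $z$ axis, and changes $M$ only by rotations about that axis. We therefore set $\varepsilon=0$ for now.

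**The exact series.** Expanding in $\boldsymbol\Delta$ gives a sum over pairs of spin paths $\sigma,\sigma'=\pm1$, with flips at $0<t_1<\dots<t_n<t$. Put $m=(\sigma-\sigma')/2$, $\chi=(\sigma+\sigma')/2$ and $f=gm$. Each pair carries its free amplitude times the influence functional [1, 11]

$$F_\Lambda=\exp\Big[\tfrac12\iint Q(s-s')\,df(s)\,df(s')+i\iint_{s>s'}R(s-s')\,df(s)\,d(g\chi)(s')\Big].\tag{3}$$

The measure $df$ has total mass zero and a unit atom at each flip. For sudden switching it also has an *end atom* at $0$ or $t$ if $m\neq0$ there. Let $n_*$ be the number of atoms. Set $t_0=0$, $t_{n+1}=t$ and $d_j=t_{j+1}-t_j$.

Define $\operatorname{sh}s=\sinh(\pi Ts)/\pi T$, with $\operatorname{sh}s=s$ at $T=0$, and $q(s)=2\alpha\ln\operatorname{sh}|s|$. From (2),

$$Q(s)=\alpha\ln(1+\Lambda^2s^2)+2\alpha\ln\frac{\operatorname{sh}s}{s}+O(\Lambda^{-1}).$$

Hence $Q-2\alpha\ln\Lambda-q$ and $R-\pi\alpha$ are $O((\Lambda s)^{-\theta})$ on bounded intervals of $s>0$. Since $df$ is neutral and $Q(0)=0$, the quantity $\Lambda^{\alpha n_*}F_\Lambda$ tends to $F=We^{i\Phi}$, where

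$$W=\exp\Big[\tfrac12\iint_{s\ne s'}q(s-s')\,df(s)\,df(s')\Big],\qquad \Phi=-\pi\alpha\int f(s+)\,d(g\chi)(s).\tag{4}$$

The two exponents differ by at most $C(n+2)^2(\Lambda\min_jd_j)^{-\theta}$.

To sum these errors we need an estimate of the Onsager type used for logarithmic gases [15]. Let $h_j$ be the smallest of the gaps $d$ adjacent to atom $j$, and let $V(h)=\frac12\int[f(s+h)-f(s)]^2ds$. Then

$$\tfrac h2\,\#\{j:h_j>h\}\le V(h)\le(n+2)h.\tag{5}$$

For the lower bound, each atom with $h_j>h$ makes the integrand equal to 1 on an interval of length $h$, and these intervals are disjoint. The upper bound holds because $|f|\le1$ and $f$ has total variation at most $n+2$.

The modulus $|F_\Lambda|$ decreases with $T$. At $T=0$ we have $\int_0^\infty\ddot Q=0$, so $\ln|F_\Lambda|=\int_0^\infty\ddot Q(h)V(h)\,dh$. Use $\ddot Q\le2\alpha\Lambda^2$ for $h<1/\Lambda$, and $\ddot Q\le-2\alpha h^{-2}+6\alpha\Lambda^{-2}h^{-4}$ for $h>1/\Lambda$. With (5), this gives

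$$\ln|F_\Lambda|\le4\alpha(n+2)-\alpha\sum_j\ln(\Lambda h_j).$$

Each gap is at most $t$ and borders at most two atoms. Therefore

$$\Lambda^{\alpha n_*}|F_\Lambda|,\ |F|\le C^{n+1}\prod_{j=0}^nd_j^{-2\alpha},\qquad
|\Lambda^{\alpha n_*}F_\Lambda-F|\le\Lambda^{-\theta}C^{n+1}\prod_{j=0}^nd_j^{-2\alpha-\theta}.\tag{6}$$

There are $4\cdot2^n$ paths, and each flip has amplitude at most $\Lambda^\alpha\delta_0/2$. For $\beta<1$, the integral of $\prod_jd_j^{-\beta}$ over the flip times is

$$t^{(n+1)(1-\beta)-1}\,\frac{\Gamma(1-\beta)^{n+1}}{\Gamma((n+1)(1-\beta))}.$$

So the series converges absolutely. After a factor $\Lambda^{-\alpha}$ is extracted for each end atom, replacing $F_\Lambda$ by its limit costs $O(\Lambda^{-\theta})$, uniformly in the control.

**The flips.** The limiting phase is local, as is well known [1, 13]. It gives a factor $e^{i\pi\alpha m\chi}$ to a flip from the diagonal element $\chi=\pm1$ to the off-diagonal element $m=\pm1$, and no factor to the reverse flip.

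Write $w=r_x-ir_y$, $\delta=\delta_x-i\delta_y$ and $c=\cos\pi\alpha>0$. A flip then feeds $\delta(\sin\pi\alpha\operatorname{tr}\rho-icr_z)$ into $w$, feeds $\operatorname{Im}(\bar\delta w)$ into $r_z$, and feeds nothing into $\operatorname{tr}\rho$. With $S=\operatorname{diag}(1,1,\sqrt c)$, its action is

$$S\mathbf r\mapsto a(s)\,S\mathbf r+\sin(\pi\alpha)\,\boldsymbol\delta(s)\operatorname{tr}\rho,\qquad a(s)=-\sqrt c\,\boldsymbol\delta(s)\times{}.\tag{7}$$

The matrix $a$ is antisymmetric, and the source term does not contribute to $M$. The path variable $m$ is the eigenvalue of $\mathsf m=i\,\mathbf e_z\times{}$ on $\mathbb C^3$, and $\mathsf m^2=\operatorname{diag}(1,1,0)$.

**The weight.** Let $(s_-,s_+)$ contain the support of $df$. We make the conformal change of time familiar from radial quantization [16],

$$u(s)=\ln\frac{\operatorname{sh}(s-s_-)}{\operatorname{sh}(s_+-s)},\qquad 2\sinh\frac{|u-u'|}2=\operatorname{sh}|s-s'|\,\sqrt{\dot u(s)\dot u(s')}.\tag{8}$$

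The identity follows from the addition formula. For $T>0$ it also holds with $u=2\pi Ts$. It gives

$$q(s-s')=\alpha|u-u'|-G(u-u')-\alpha\ln\dot u(s)-\alpha\ln\dot u(s'),$$

where $G(u)=-2\alpha\ln(1-e^{-|u|})=2\alpha\sum_{k\ge1}e^{-k|u|}/k$. By neutrality,

$$W=\prod_{\rm atoms}\dot u^{\,\alpha}\;\exp\Big[-\alpha\int f^2du\Big]\;\exp\Big[-\tfrac12\iint_{u\ne u'}G(u-u')\,df\,df\Big].\tag{9}$$

Truncate the series for $G$ at $k=N$ and call the result $G_N$. It is the covariance of $X=\sum_{k\le N}X_k$, where the $X_k$ are independent stationary Ornstein–Uhlenbeck processes with rate $k$ and variance $2\alpha/k$. These play the role of the Matsubara modes of Ref. [17]. The last factor of (9) becomes $Z^{n_*}\mathbb E\,e^{i\int X\,df}$, with $Z=e^{G_N(0)/2}$.

The truncation can be removed. Measure $V$ and $h_j$ in the variable $u$. From $V(h)=\frac12\iint(h-|u-u'|)_+\,df\,df$ we get

$$\tfrac12\operatorname{Var}\int X_k\,df=2\alpha k\int_0^\infty e^{-kh}V(h)\,dh.$$

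The lower bound in (5), which does not need neutrality, then yields

$$Z^{n_*}\mathbb E\,e^{i\int X\,df}\le\prod_j\exp\Big[\alpha\sum_k\big(k^{-1}+h_j\big)e^{-kh_j}\Big]\le\prod_je^\alpha(1-e^{-h_j})^{-\alpha}.\tag{10}$$

When the atoms lie in a compact interval of $u$, this is a majorant of the form (6), independent of $N$. The truncated series therefore converges to the true one as $N\to\infty$.

**The evolution equation.** Let $\mathcal K$ be the space of square-integrable $\mathbb C^3$-valued functions of $\mathbf X=(X_1,\dots,X_N)$ under the stationary law. The transition semigroup of $\mathbf X$ is $e^{-u\mathsf N}$, where $\mathsf N$ is self-adjoint with eigenvalues $\sum_kkn_k$, $n_k=0,1,\dots$.

A flip from $m$ to $m'$ carries the factor $Z\dot u^\alpha e^{iX(m'-m)}$. By the Markov property, the sum over flips between $u_{\rm i}$ and $u_{\rm f}$ is the Dyson series of the propagator $\mathcal U$ of

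$$\partial_u\Psi=[-L+A(u)]\Psi,\qquad L=\mathsf N+\alpha\mathsf m^2,\qquad A=Z\dot u^{\,\alpha-1}e^{iX\mathsf m}\,a\,e^{-iX\mathsf m}.\tag{11}$$

The whole control sits in the bounded anti-Hermitian operator $A$. For every $N$, the three lowest eigenvalues of $L$ are $0,\alpha,\alpha$, and all others are at least 1.

## 3 Decoherence and Purity Bounds

We use (11) in two ways. Its spectrum limits the purity that the qubit retains from its input. An energy identity then limits the coherence that the drive can sustain.

**Singular values.** The norm of the exterior power $\wedge^k$ of an operator is the product of its $k$ largest singular values, and it is submultiplicative [18]. For $k=1,2,3$ we have $\|\wedge^ke^{-hL}\|=e^{-(k-1)\alpha h}$.

If $A$ is a step function, the Trotter formula writes $\mathcal U$ as a strong limit of products of unitaries and factors $e^{-hL}$. The times $h$ add up to $u_{\rm f}-u_{\rm i}$. A general $A$ is an $L^1$ limit of step functions. Hence

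$$\|\wedge^k\mathcal U\|\le e^{-(k-1)\alpha(u_{\rm f}-u_{\rm i})},\qquad k=1,2,3.\tag{12}$$

*Smooth switching.* Take $s_-<-\tau$, $s_+>t+\tau$, $u_{\rm i}=u(0)$ and $u_{\rm f}=u(t)$. Each ramp contributes the matrix $\exp(i\mathsf m\int X\,dg-\alpha\mathsf m^2\int g^2du)$, whose norm is at most 1. Its conditional expectation, given $\mathbf X$ at $u_{\rm i}$ or $u_{\rm f}$, defines a contraction $P_{\rm in}:\mathbb C^3\to\mathcal K$ or $P_{\rm out}:\mathcal K\to\mathbb C^3$. The scaling limit $M_\infty$ of $M$ satisfies

$$SM_\infty S^{-1}=\lim_{N\to\infty}P_{\rm out}\,\mathcal U\,P_{\rm in}.$$

The left side does not depend on $s_\pm$, so we may let $s_-\to-\tau$ and $s_+\to t+\tau$ in (12). This gives $\|\wedge^k(SM_\infty S^{-1})\|\le\lambda^{k-1}$ with

$$\lambda=\left[\frac{\operatorname{sh}\tau}{\operatorname{sh}(t+\tau)}\right]^{2\alpha}.\tag{13}$$

By (6), $M=M_\infty+O(\Lambda^{-\theta})$.

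*Sudden switching.* Now put $\lambda=e^{-Q(t)}$ and $E=\lambda^{\mathsf m^2/2}$. Let $m_0$ and $m_n$ be the initial and final values of $m$. By (6),

$$M=E\,[\hat M+O(\Lambda^{-\theta})]\,E,\tag{14}$$

where $\hat M=O(1)$ is the series with weight $\hat W=e^{q(t)(m_0^2+m_n^2)/2}W$.

Take $s_-=0$ and $s_+=t$. Define $\eta$ by $u_{\rm f}=u(t-\eta)=Q(t)/2\alpha$, so that $u_{\rm i}=u(\eta)=-u_{\rm f}$ and $\eta=O(1/\Lambda)$. Discard all paths with a flip outside $[\eta,t-\eta]$. Such paths have $d_0<\eta$ or $d_n<\eta$. Since $1_{d<\eta}\le(\eta/d)^\theta$, (6) shows that the error is $O(\Lambda^{-\theta})$, and we absorb it in (14).

To apply (9), move the end atoms slightly into $(0,t)$ and let them return. Their $G$ interactions vanish because $u\to\mp\infty$. By (8),

$$\lim_{s\to0}(\dot u\,e^{u})^\alpha=\lim_{s\to t}(\dot u\,e^{-u})^\alpha=e^{-q(t)/2}.$$

These limits cancel the prefactor in $\hat W$. What remains is the weight of the flips on $[u_{\rm i},u_{\rm f}]$, multiplied by

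$$e^{\alpha m_n^2u_{\rm f}-\alpha m_0^2u_{\rm i}}=\lambda^{-(m_0^2+m_n^2)/2}.$$

This factor in turn cancels the two matrices $E$. If $P$ embeds $\mathbb C^3$ in $\mathcal K$ as the constant functions, then

$$SE\hat MES^{-1}=\lim_{N\to\infty}P^*\mathcal UP,\qquad e^{-\alpha(u_{\rm f}-u_{\rm i})}=\lambda.$$

Since $\|\wedge^kE\|^2=\lambda^{k-1}$, the error in (14) is a relative one.

For both kinds of switching we have thus shown

$$\|\wedge^k(SMS^{-1})\|\le\lambda^{k-1}(1+C\Lambda^{-\theta}).$$

It remains to remove $S$. It does not affect the determinant, and it changes $\|\wedge^2M\|$ by at most a factor $c^{-1/2}$.

For sudden switching more is true. The matrix $\wedge^2S$ is a scalar on the span of $\mathbf e_x\wedge\mathbf e_z$ and $\mathbf e_y\wedge\mathbf e_z$. Conjugation therefore alters only the entries joining this plane to $\mathbf e_x\wedge\mathbf e_y$. By (14) these are $O(\lambda^{3/2})$, and $\lambda^{1/2}=O(\Lambda^{-\alpha})$.

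Finally, $\|M\|\le1$ because the Bloch ball is mapped into itself. We have proved the following.

**Theorem 1.** *Let $0<\alpha<1/2$, $T\ge0$ and $t>0$. Let $\lambda=e^{-Q(t)}$ for sudden switching, and let $\lambda$ be given by (13) for smooth switching. For every control, the singular values $\mu_1\ge\mu_2\ge\mu_3$ of $M$ satisfy*

$$\mu_1\le1,\qquad\mu_1\mu_2\le\kappa\lambda(1+C\Lambda^{-\theta}),\qquad\mu_1\mu_2\mu_3\le\lambda^2(1+C\Lambda^{-\theta}),\tag{15}$$

*with $\kappa=(\cos\pi\alpha)^{-1/2}$. For sudden switching, $\kappa$ may be replaced by $1+C\Lambda^{-\alpha}$.*

Put $\bar\lambda=\kappa\lambda(1+C\Lambda^{-\theta})$. Weak log-majorization implies $\sum_i\mu_i^p\le1+2\bar\lambda^p$ for every $p>0$ [18].

The purity $\xi=\operatorname{tr}\rho^2$, averaged over pure inputs, is $\bar\xi=\xi_0+\frac16\sum_i\mu_i^2$. Here $\xi_0=\frac12(1+|\mathbf p|^2)$ is the purity reached from the maximally mixed input. It measures cooling and carries no memory of the input. The average fidelity after any recovery channel with Bloch matrix $M'$ is $\bar{\mathcal F}=\frac12+\frac16\operatorname{tr}M'M$, and $\|M'\|\le1$. Hence every control obeys

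$$\bar\xi-\xi_0\le\frac{1+2\bar\lambda^2}{6},\qquad\bar{\mathcal F}\le\frac23+\frac{\bar\lambda}{3}.\tag{16}$$

These bounds are sharp. For sudden switching, $\boldsymbol\delta=0$ gives exactly the singular values $(1,\lambda,\lambda)$. So, as $\Lambda\to\infty$,

$$\sup_{\rm controls}(\bar\xi-\xi_0)=\tfrac16\big[1+2e^{-2Q(t)}(1+o(1))\big].$$

For smooth ramps of fixed shape, $\boldsymbol\delta=0$ gives $\mu_2=\mu_3=\exp[\frac12\iint q\,dg\,dg]$ in the scaling limit. This is at least a constant times $e^{-q(t+2\tau)}$. Since $q$ is concave, it matches $\lambda=e^{q(\tau)-q(t+\tau)}$ up to a factor independent of $t$.

In the scaling limit, (15) does not involve $\delta_0$. However strong the control, $\mu_1\mu_2$ decays at least as fast as $e^{-2\pi\alpha Tt}$ at $T>0$, and as $t^{-2\alpha}$ at $T=0$.

**Sustained coherence.** We now turn to the setting of Ref. [4]: sudden switching, $T>0$, constant tunneling $\boldsymbol\delta=\delta\,\mathbf e_x$ with $\delta=\delta_0>0$, and an arbitrary bias. We work in the laboratory frame. For a diagonal initial state with $\langle\sigma_z\rangle=z_0$, (6) gives at each $s>0$

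$$\Lambda^\alpha\big(\langle\sigma_x\rangle,\langle\sigma_y\rangle\big)=\mathbf v(s)+O(\Lambda^{-\theta}).$$

Initial coherences add only $O(\Lambda^{-\alpha})$, so the limit $\mathbf v$ describes all initial states.

Choose $u=2\pi Ts$ and fix $N$. Define

$$D=2\pi TL,\qquad \mathbf n_i=Z(2\pi T)^\alpha e^{iX\mathsf m}\mathbf e_i\ \ (i=x,y),\qquad A_0=-\sqrt c\,\delta\,\mathbf n_x\times{},\qquad b=\delta\sin\pi\alpha.$$

Flips do not change the trace component, which remains the constant function 1. Restoring the source in (7) and the end atom at time $s$, the truncated series becomes

$$\dot\Psi=(-D+A_0+\varepsilon\,\mathbf e_z\times)\Psi+b\,\mathbf n_x,\qquad\Psi(0)=\sqrt c\,z_0\mathbf e_z,\qquad v_i=\langle\mathbf n_i,\Psi\rangle.\tag{17}$$

All these functions are real. The perturbation of $D$ is bounded and $\Psi(0)$ lies in the domain of $D$, so the energy identities below hold for almost every $s$.

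Write $\|\Psi\|_D^2=\langle\Psi,D\Psi\rangle$ and $\gamma=2\pi\alpha T$. The operator $D$ is invertible on fields with no $z$ component. A Gaussian average gives $\langle\mathbf n_i,D^{-1}\mathbf n_j\rangle=K_N\delta_{ij}$, where

$$K_N=(2\pi T)^{2\alpha}\int_0^\infty e^{-\gamma s+G_N(2\pi Ts)}ds\le K=\int_0^\infty e^{-q(s)}ds=\frac{\Gamma(\alpha)\Gamma(1-2\alpha)}{\Gamma(1-\alpha)(2\pi T)^{1-2\alpha}}.$$

By Bessel's inequality, every $\Psi$ satisfies

$$\langle\mathbf n_x,\Psi\rangle^2+\langle\mathbf n_y,\Psi\rangle^2\le K\|\Psi\|_D^2.\tag{18}$$

We put $v_0=bK$.

Two reflections enter the argument. The first is $\Psi(\mathbf X)\mapsto\operatorname{diag}(1,-1,-1)\Psi(-\mathbf X)$. It commutes with $D$ and $A_0$. Under it $\mathbf n_x$ is even, while $\mathbf n_y$ and the zero mode $\mathbf e_z$ of $D$ are odd. Thus $D\ge\gamma$ on even fields, and there is a unique even solution of

$$(D-A_0)\Psi_*=b\,\mathbf n_x.$$

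Let $v_*=\langle\mathbf n_x,\Psi_*\rangle$. Then $\langle\mathbf n_y,\Psi_*\rangle=0$ and $\|\Psi_*\|_D^2=bv_*$. By (18), $0\le v_*\le v_0$.

The second reflection is $\Theta=\operatorname{diag}(1,1,-1)$. It commutes with $D$, reverses $A_0$ and fixes $\mathbf n_x$. Hence $(D+A_0)\Theta\Psi_*=b\,\mathbf n_x$. The field $Y=\Psi_*-\Theta\Psi_*$ therefore satisfies

$$(D+A_0)Y=2D\Psi_*-2b\,\mathbf n_x.$$

It points along $z$ and is odd in $\mathbf X$, so it has zero mean and $\|Y\|^2\le4\|\Psi_*\|_D^2/2\pi T=2bv_*/\pi T$.

Because $Y$ points along $z$, it is orthogonal to both the bias term and the source in (17). Consequently

$$\tfrac12\tfrac d{ds}\|\Psi\|^2=-\|\Psi\|_D^2+bv_x,\qquad\tfrac d{ds}\langle Y,\Psi\rangle=-2\langle D\Psi_*,\Psi\rangle+2bv_x.$$

Subtracting gives an identity in which the drive does not appear:

$$\tfrac12\tfrac d{ds}\|\Psi-Y\|^2=b\,(v_*-v_x)-\|\Psi-\Psi_*\|_D^2.\tag{19}$$

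It is a time-dependent relative of the variational principles for convection-enhanced diffusion [19]. We integrate it over $[0,t]$, apply (18) to $\Psi-\Psi_*$, and use $\|\Psi(0)-Y\|^2=cz_0^2+\|Y\|^2$. This gives (21) below at finite $N$.

When $\varepsilon=0$, we also have $\frac12\frac d{ds}\|\Psi-\Psi_*\|^2=-\|\Psi-\Psi_*\|_D^2$. With (18) and $\|\Psi_*\|^2\le bv_0/\gamma$, this yields

$$\int_0^\infty|\mathbf v-v_*\mathbf e_x|^2ds\le\frac{Kcz_0^2}2+\frac{v_0^2}{2\gamma}\qquad(\varepsilon=0).\tag{20}$$

Now let $N\to\infty$ along a subsequence on which $v_*$ converges. By (10), $\mathbf v(s)$ converges for every $s>0$. The integrands in (20) and (21) are bounded below uniformly in $N$, so Fatou's lemma preserves both inequalities. In the limit, (20) identifies $v_*$ uniquely as the stationary coherence of the undriven, unbiased qubit.

**Theorem 2.** *Let $0<\alpha<1/2$ and $T>0$. In the scaling limit, for every bias $\varepsilon(s)$, every initial state and every $t>0$,*

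$$\frac1t\int_0^t\Big[v_x+\frac{|\mathbf v-v_*\mathbf e_x|^2}{v_0}\Big]ds\le v_*+\frac1t\Big(\frac{z_0^2\cot\pi\alpha}{2\delta}+\frac{v_*}{\pi T}\Big).\tag{21}$$

*In particular, the largest long-time average of $v_x$ is $v_*$, and it is attained at $\varepsilon=0$.*

Any drive that moves the coherence away from $v_*\mathbf e_x$ in mean square therefore strictly lowers its long-time average.

The theorem also bounds the off-diagonal part of the purity, which is $\frac12\Lambda^{-2\alpha}|\mathbf v|^2$ to leading order. If $v_0\le2v_*$, then

$$|\mathbf v|^2-v_*^2\le2v_*\big[v_x-v_*+|\mathbf v-v_*\mathbf e_x|^2/v_0\big].$$

By (21), the long-time average of $|\mathbf v|^2$ is then also largest at $\varepsilon=0$.

The condition $v_0\le2v_*$ holds once $T/\Delta_r$ exceeds a constant depending only on $\alpha$. To see this, take $\varepsilon=z_0=0$. By (20), the mean of $v_x$ over $[0,t]$ is within $v_0(2\gamma t)^{-1/2}$ of $v_*$. By (6), this mean equals $b\,[t^{-1}\int_0^tds\int_0^se^{-q}+O(\delta^2)]$. Letting $\delta\to0$ and then $t\to\infty$ gives $v_*/v_0\to1$. By dimensional analysis, this ratio depends only on $\alpha$ and $\Delta_r/T$.

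**Amplitude and frequency.** Finally, take $\varepsilon(s)=\varepsilon_0+\hat\varepsilon\cos\Omega s$. In the rotating frame the tunneling amplitude is $\delta\exp[i\varepsilon_0s+i(\hat\varepsilon/\Omega)\sin\Omega s]$. Each term of the series integrates a product of these amplitudes and their conjugates against a fixed integrable function. By (6), the Bloch map in this frame is therefore continuous under weak-$*$ convergence of the amplitude. Two limits follow.

* As $\hat\varepsilon\to\infty$ at fixed $\Omega$, the amplitude tends weakly to zero by stationary phase. The map tends to pure dephasing, the optimum of Theorem 1.
* As $\Omega\to\infty$ at fixed $\hat\varepsilon/\Omega$, the amplitude tends to $\delta J_0(\hat\varepsilon/\Omega)e^{i\varepsilon_0s}$, the known Bessel renormalization [2, 5]. A zero of $J_0$ again gives the optimum. At fixed $\hat\varepsilon$, a high frequency merely restores the undriven qubit.

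For sudden switching in the scaling limit, (4) and (7) also give

$$\bar\xi=\frac23-\frac{c\,\delta^2}3\int_0^tds\int_0^sds'\,e^{-q(s-s')}\cos\Big(\int_{s'}^s\varepsilon\Big)+O(\delta^4).\tag{22}$$

At $\varepsilon_0=0$ and small $\delta$, the undriven qubit has $\bar\xi<2/3$, while $\bar\xi\to2/3$ as $\hat\varepsilon\to\infty$. The loss of purity with increasing amplitude reported at short times in Ref. [4] is therefore not a general rule.

## 4 Conclusions

We have optimized the purity and coherence of an Ohmic qubit over all drives, without expanding in the coupling. In the scaling limit with sudden switching, no control preserves the input better than freezing the tunneling, and a strong harmonic bias achieves this. With smooth switching the same holds up to a time-independent factor. At positive temperature, no bias drive sustains a larger average $\langle\sigma_x\rangle$ than the undriven qubit at its degeneracy point.

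The results have definite limits. The constants in the finite-cutoff corrections depend on $t$ and $\Delta_r$, so the long-time statements refer to the scaling limit taken first. Pulses faster than the cutoff are excluded, and they can decouple the qubit [20]. We have not treated $\alpha\ge1/2$, or Theorem 2 at $T=0$.

## References

1. A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg, W. Zwerger, Rev. Mod. Phys. 59 (1987) 1.
2. M. Grifoni, P. Hänggi, Phys. Rep. 304 (1998) 229.
3. L. Magazzù et al., Nat. Commun. 9 (2018) 1403.
4. Z.-Q. Li, X.-T. Liang, arXiv:0803.4365.
5. K. M. Fonseca-Romero, S. Kohler, P. Hänggi, Chem. Phys. 296 (2004) 307; S. Kohler, P. Hänggi, Fortschr. Phys. 54 (2006) 804.
6. Z. Huang, P. S. Mundada, A. Gyenis, D. I. Schuster, A. A. Houck, J. Koch, Phys. Rev. Applied 15 (2021) 034065.
7. Z. Yang, S. Jin, Y. Hao, G. Deng, X.-H. Deng, R.-B. Wu, X. Wang, arXiv:2601.19209.
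8. K. Khodjasteh, T. Erdélyi, L. Viola, Phys. Rev. A 83 (2011) 020305(R).
9. A. Hahn, D. Burgarth, D. Lonigro, arXiv:2409.15743.
10. B. Dive, D. Burgarth, F. Mintert, Phys. Rev. A 94 (2016) 012119.
11. M. Grifoni, M. Winterstetter, U. Weiss, Phys. Rev. E 56 (1997) 334.
12. G. B. Lesovik, A. V. Lebedev, A. O. Imambekov, JETP Lett. 75 (2002) 474.
13. P. P. Orth, A. Imambekov, K. Le Hur, Phys. Rev. B 87 (2013) 014305.
14. N. A. Kamar, D. A. Paz, M. F. Maghrebi, arXiv:2305.00110.
15. J. Junnila, E. Saksman, C. Webb, Ann. Appl. Probab. 30 (2020) 2099.
16. J. L. Cardy, J. Phys. A 17 (1984) L385.
17. Y. Tanimura, P. G. Wolynes, Phys. Rev. A 43 (1991) 4131.
18. R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chaps. I–III.
19. A. Fannjiang, G. Papanicolaou, SIAM J. Appl. Math. 54 (1994) 333.
20. L. Viola, S. Lloyd, Phys. Rev. A 58 (1998) 2733.
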